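\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\\}
\newcommand{\stat}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }

\begin{document}

\title{Residual binding in the fragile glassy state of a directed polymer:\\
a replica approach at real $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two copies of the directed polymer in $1+1$ dimensions that differ in temperature, or whose random potentials have correlation $\rho$. Replica perturbation theory predicts that below a small replica number $n^*$ the copies unbind and their replicated partition function factorizes. Working rigorously at real $n$, we show that this level crossing does not occur. For any two temperatures and any $\rho>0$ the binding energy is at least of order $\rho^2n^5$. We also prove the upper bound $C\rho^2n^{5-2\rho^{1/30}}$. Hence the $n^5$ law is exact for small $\rho$, and for every $\rho<1$ the binding is smaller by a power of $n$ than its unperturbed value $n^3/4$.
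\end{abstract}

\maketitle

A very small change of temperature or disorder is expected to rearrange a glassy equilibrium state completely beyond an overlap length. For the directed polymer in random media (DPRM) in $1+1$ dimensions this was predicted by scaling arguments \cite{scaling}. Sales and Yoshino \cite{SY}, extending an idea of Parisi \cite{P90}, proposed a mechanism in replica space. They compared the Bethe state that binds all replicas of two real copies \cite{K87} with a state made of two separate clusters. First-order perturbation theory gave a level crossing at a small replica number $n^*$, below which the separated state dominates.

Much has since been learned about typical samples. Ganguly and Hammond located the onset of disorder chaos for geodesics in Brownian last passage percolation \cite{GH}, and noise sensitivity is known in related settings \cite{noise}. Ganguly, Ginsburg and Himwich proved that the rescaled continuum free energies at inverse temperatures $1\ll\beta_1\ll\beta_2$ become independent \cite{GGH}. Non-rigorous work includes a power-law decay of correlations on hierarchical lattices \cite{dSB} and a two-temperature replica calculation \cite{Dot}. The moments of a single polymer are known at real $n$ \cite{DT}. To our knowledge none of these results decides whether the crossing exists. That is a question about joint moments of small non-integer order, where there is no Hilbert space of replicas. We answer it here for the temperature and disorder perturbations.

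The copies $G=A,B$ have Hamiltonians
\begin{equation}
\int_0^L dt\left[\tfrac12\dot X_t^{\,2}-\xi_G(t,X_t)\right],
\end{equation}
with $X_0=0$ and a free end at $t=L$. The $\xi_G$ are unit space-time white noises, so $\kappa=k_{\rm B}=2D=1$ in the notation of \cite{SY}. We allow either or both of the following perturbations.
\begin{itemize}
\item[i)] {\it Temperature difference}: $T_A\geq T_B>0$ are arbitrary.
\item[ii)] {\it Decorrelation of the potential}: $\xi_A$ and $\xi_B$ have correlation $\rho\in(0,1]$.
\end{itemize}
The partition functions $Z_G$ are defined in the standard way \cite{SHE}. One smooths the noise in space, so that its covariance is a smooth even probability density $R$ supported in $[-\epsilon,\epsilon]$, and normalizes $Z_G$ to have mean one. Then $Z_G$ converges in $L^2$ as $\epsilon\to0$. We write $\E$ for the disorder average and $\lan\cdots\ran$ for the Gibbs average, with primes marking independent samples. The letters $c,C$ denote positive absolute constants that may change from line to line.

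The binding energy of the two copies is the growth rate of
\begin{equation}
{\cal R}(L)=\frac{\E[Z_A^nZ_B^n]}{\E[Z_A^n]\,\E[Z_B^n]} .
\end{equation}
Let $\Gamma_-$ and $\Gamma_+$ be the lower and upper limits of $L^{-1}\ln{\cal R}(L)$ as $L\to\infty$. For identical copies at unit temperature both equal $n^3/4$. The calculation of \cite{SY} gives $n^3/4-\Delta n^2$, with $\Delta\propto(\delta T/T)^2$ or $\Delta\propto1-\rho$. The level crossing is the assertion that $\Gamma_\pm=0$ for $0<n<n^*\sim\Delta$. We prove the following.

\stat{Theorem 1} {\em For $0<n\leq1$ and every $L$,}
\begin{equation}
\ln{\cal R}(L)\geq\frac{\rho^2n^5}{240\,T_A^3T_B^2}\,L-7 .
\label{lower}
\end{equation}

\stat{Theorem 2} {\em For $0<n\leq1/2$,}
\begin{equation}
\Gamma_+\leq C\,T_B^{-5}\rho^2\,n^{5-2\rho^{1/30}} .
\label{upper}
\end{equation}

Thus there is no crossing at any $n\in(0,1]$, however strong the perturbation. At fixed temperatures, $\Gamma_\pm/n^3\to0$ as a power of $n$ for every $\rho<1$. The two bounds agree up to a constant when $\rho\leq[\ln(1/n)]^{-30}$.

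The power $n^5$ has a simple interpretation. Two separated clusters still attract each other, and in one dimension any attraction binds. Point particles of mass $n$ with a contact attraction $\rho n^2$ have binding energy $\rho^2n^5/4$. This picture is only a guide when $n<1$, and the proofs do not use it.

\head{A comparison inequality}
Let $H_A(X)$ and $H_B(Y)$ be jointly Gaussian fields of bounded variance, with cross covariance $Q(X,Y)$. For probability measures $P_G$, put $Z_G[V]=\int e^{H_G+V}dP_G$ and $Z_G=Z_G[0]$. We call
$\E[Z_G^n\lan\cdots\ran_G]/\E Z_G^n$ the {\em marked law} of a configuration of $G$.

\stat{Lemma 1} {\em Let $0<n\leq1$, and let $Y$ have the marked law of $B$, independently of $H_A$. With $Q_Y=Q(\cdot,Y)$,}
\begin{equation}
\E[Z_A^nZ_B^n]\geq\E[Z_B^n]\;\E_Y\E\big[Z_A[nQ_Y]^n\big].
\label{compare}
\end{equation}

The proof is an interpolation in the style of Guerra \cite{Gu03}. The result can be viewed as an exponential counterpart of Hu's covariance inequality for convex functions \cite{Hu}.

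\pf It suffices to treat finitely supported $P_G$, since the general case follows by approximating with empirical measures. The function $F(H)=(\int e^HdP_A)^n$ is convex. Keep the law of each field, replace the cross covariance by $sQ$, and set
\[
\psi(s)=\E_s\big[Z_B^n\lan F(H_A+\mu Q_Y)\ran_B\big],\qquad \mu=(1-s)n .
\]
The two sides of \eq{compare} are $\psi(1)$ and $\psi(0)$. In Gaussian integration by parts, the change of covariance contributes the direction $Q_Y+(n-1)Q_{Y'}$, and the change of $\mu$ contributes $-nQ_Y$. Hence
\[
\psi'(s)=(1-n)\,\E_s\big[Z_B^n\lan\nabla F(H_A+\mu Q_Y)\cdot(Q_Y-Q_{Y'})\ran_B\big].
\]
By convexity, $\mu$ times the scalar product is at least $F(H_A+\mu Q_Y)-F(H_A+\mu Q_{Y'})$. This has zero Gibbs average, so $\psi'\geq0$. $\square$

\head{Absence of level crossing}
We prove Theorem 1 for smoothed noise and then let $\epsilon\to0$ at fixed $L$. Here
$Q(X,Y)=\rho(T_AT_B)^{-1}\int R(X_t-Y_t)dt$. Put
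\[
g=\frac{\rho n^2}{T_AT_B},\qquad \sigma=\frac{T_A}{n}.
\]

We use the statistical tilt symmetry \cite{M90}. If $\phi$ is deterministic and piecewise linear with $\phi_0=0$, then $\xi(t,x+\phi_t)$ has the same law as $\xi$. The Cameron--Martin formula therefore gives
\begin{equation}
\E Z_A[V]^n=\E Z_A[V(\cdot+\phi)-S_\phi]^n,\qquad
S_\phi(X)=\frac1{T_A}\int\Big(\dot\phi\,dX+\tfrac12\dot\phi^2dt\Big).
\label{tilt}
\end{equation}
Since $\lan e^U\ran^n\geq\lan e^{nU}\ran$ for $n\leq1$, it follows that
\begin{equation}
\frac{\E Z_A[V]^n}{\E Z_A^n}\geq\E_X\exp\big[nV(X+\phi)-nS_\phi(X)\big],
\label{jensen}
\end{equation}
where $X$ has the marked law of $A$.

Taking $V=0$ gives $\E e^{\int\theta dX}\leq e^{\sigma\int\theta^2/2}$ for every step function $\theta$. Thus
\begin{equation}
\E\int\theta\,dX=0,\qquad \E\Big(\int\theta\,dX\Big)^2\leq\sigma\int\theta^2dt .
\label{var}
\end{equation}
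The same holds for the marked path $Y$ of $B$, because $T_B\leq T_A$. We need nothing else about the two laws. Take $X$ and $Y$ independent.

We now choose $\phi$ so that $X+\phi$ follows $Y$. Put $W=22\sigma/g$, $\tau=W^2/\sigma$ and $K=\lfloor L/\tau\rfloor$. If $K=0$, the choice $\phi=0$ gives ${\cal R}\geq1$, which suffices. Otherwise let $\eta_0,\ldots,\eta_K$ be independent centered Gaussians of variance $W^2$, and define
\[
O_k=X_{k\tau}+\eta_k,\qquad \phi_{k\tau}=Y_{k\tau}-O_k+\eta_0\qquad(1\leq k\leq K).
\]
Set $\phi_0=0$, interpolate linearly, and keep $\phi$ constant after $K\tau$.

For fixed $(O,Y,\eta_0)$ apply \eq{jensen} with $V=nQ_Y$. Bound the logarithm of its right side by the Gibbs variational principle, using as trial law the conditional law of $X$ given $O$. Averaging, and using Lemma 1 and Jensen's inequality in $Y$, we get
\begin{equation}
\ln{\cal R}\geq g\,\E\int_0^L R(X_t+\phi_t-Y_t)\,dt-n\,\E S_\phi(X)-I(X;O),
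\label{three}
\end{equation}
where $I$ is the mutual information. We estimate the three terms in turn.

For $\tau\leq t\leq K\tau$ write $X_t+\phi_t-Y_t=\eta_0+D_t$. Here $D_t$ is the linear interpolation error of $X-Y$, minus an interpolation of the $\eta_k$. The error has the form $\int\theta\,d(X-Y)$ with $\int\theta^2\leq\tau/4$. By \eq{var}, $\E D_t^2\leq\sigma\tau/2+W^2=3W^2/2$. Integrating over $\eta_0$ and using Jensen's inequality, we find for small $\epsilon$
\[
\E R(\eta_0+D_t)\geq\frac{e^{-3/4-\epsilon^2/2W^2}}{\sqrt{2\pi}\,W}\geq\frac{0.188}{W}.
\]
Since $g\tau/W=22$, the first term of \eq{three} is at least $4.13(K-1)$.

On each block the increment of $\phi$ is $\delta Y-\delta X$ plus an independent Gaussian of variance $2W^2$. The block therefore contributes
\[
\frac{\E(\delta Y)^2-\E(\delta X)^2+2W^2}{2W^2}\leq\frac32
\]
to $n\E S_\phi$.

Finally, each difference $O_k-O_{k-1}$, with $O_0=0$, has variance at most $3W^2$. Thus $O$ has entropy at most $(K/2)\ln(6\pi eW^2)$. Its entropy given $X$ is $(K/2)\ln(2\pi eW^2)$, so $I(X;O)\leq(K/2)\ln3<0.55K$.

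Altogether $\ln{\cal R}\geq2.08K-4.13$. With $\tau=484\sigma/g^2$ this exceeds $g^2L/(240\sigma)-7$, which is \eq{lower}. $\square$

No integrability was used. At fixed $\epsilon>0$, the same proof with a larger $W$ still gives $\Gamma_->0$.

\head{The Bethe state at real $n$}
For the upper bound we first set $T_A=T_B=1$. Let $u_t$ solve $\partial_tu=\frac12\partial_x^2u+\xi u$ from a positive initial measure $u$. Let $B$ be an independent two-sided Brownian motion with $B(0)=0$, and define
\begin{equation}
f(x)=e^{B(x)-n|x|/2},\qquad \Phi_n(u)=\E_B\Big(\int f\,du\Big)^n .
\end{equation}
For integer $n$, $\Phi_n(u)$ is the integral of the Bethe wave function $\exp(-\frac12\sum_{i<j}|x_i-x_j|)$ against $u^{\otimes n}$. From now on $\E$ also averages over $B$.

Any functional ${\cal G}$ that is homogeneous of degree $n$ satisfies the Brown--Resnick identity \cite{KSH}
\begin{equation}
\E{\cal G}(f)=\E{\cal G}(f(\cdot-x)).
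\label{shift}
\end{equation}
Indeed ${\cal G}(f)=f(x)^n{\cal G}(f/f(x))$, and $f(x)^n$ is a Cameron--Martin density under which $f/f(x)$ has the law of $f(\cdot-x)$. In particular $\Phi_n$ is translation invariant.

\stat{Lemma 2} {\em For $0<n\leq1$, $\E\Phi_n(u_t)=e^{\gamma_nt}\Phi_n(u)$, where $\gamma_n=(n^3-n)/24$.}

The eigenvalue is that of \cite{K87,DT}. The identity is a continuum relative of the Rains--Emrah--Janjigian--Sepp\"al\"ainen formula \cite{LS}. We derive it by an integration by parts similar to that of \cite{GQ}.

\pf By monotone convergence we may take $u$ of compact support. Smooth both $\xi$ and $B$. Then $B(x)$ has variance $v(x)$, with $v''=2R$ and $v(0)=v'(0)=0$. Replace $|x|$ by $v(x)$ in $f$, which preserves \eq{shift}. Put $s=v'/2$, so that $s(x)=\frac12{\rm sgn}\,x$ for $|x|\geq\epsilon$.

Let $U=\int f\,du_t$, and let $\lan\cdots\ran$ refer to the measure $f\,du_t/U$. It\^o's formula gives
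\[
\frac{d}{dt}\E U^n=\frac n2\,\E\Big[U^{n-1}\!\int f''du_t\Big]+\frac{n(n-1)}2\,\E\big[U^n\lan R(x-x')\ran\big].
\]
Use \eq{shift} to center $f$ at the point where $f''$ is evaluated. We have $f''(0)=B''(0)+B'(0)^2-nR(0)$ and
\[
\E B'(0)^2=R(0),\qquad \E B'(0)B(y)=s(y),\qquad \E B''(0)B(y)=R(0)-R(y).
\]
Gaussian integration by parts then yields
\[
\E\Big[U^{n-1}\!\int f''du_t\Big]=(n-1)\,\E\big[U^n\lan-R(x-x')+s(x-x')^2+(n-2)s(x-x')s(x-x'')\ran\big].
\]
The terms containing $R$ cancel. If the three points are more than $\epsilon$ apart, then $s^2=1/4$, and the last product averages to $1/12$ over permutations of the points. These values give the rate $n(n-1)/8+n(n-1)(n-2)/24=\gamma_n$.

The remaining configurations contribute at most
\[
C\,\E\big[U^n\lan{\bf 1}_{|x-x'|\leq\epsilon}\ran\big]\leq C\Big(2\epsilon\,\E\int f^2u_t^2\,dx\Big)^{n/2}.
\]
By the standard second moment bound \cite{SHE}, the last expectation is $O(t^{-1/2})$ for bounded $t$, uniformly in $\epsilon$. Integrate in $t$ and let $\epsilon\to0$. $\square$

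\smallskip
Now let $n\leq1/2$, and write $\Phi=\Phi_n$ and $\gamma=\gamma_n$. The bound state has width $b=n^{-2}$. Put $I_k=[kb,(k+1)b)$ and $\|u\|=\sum_ku(I_k)^n$.

\stat{Lemma 3} {\em There is an absolute constant $C_0\geq e$ such that, whenever $0<\|u\|<\infty$,}
\begin{align}
&c\|u\|\leq\Phi(u)\leq C\|u\|,\label{box}\\
&\E\Phi(u_t)^2\leq C_0\,e^{2\gamma t}\Phi(u)^2\qquad(t\leq n^{-3}),\label{second}\\
&\E_B\big[U^n\lan|x-x'|\ran\big]\leq(C/n)\,\Phi(u),\qquad U=\textstyle\int f\,du.\label{width}
\end{align}

\pf The process $f(bx)^n$ has the law of $e^{B(x)-|x|/2}$, which does not depend on $n$. This makes the constants below absolute.

The upper bound in \eq{box} follows from subadditivity of the $n$th power and translation invariance. For the lower bound put $S=\sum_jf(jb)^n$ and $\pi_j=f(jb)^n/S$. Insert $1=\sum_k\pi_k$ into $\Phi$ and apply \eq{shift} to each term:
\begin{equation}
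\Phi(u)=\sum_k\E\,\frac{U_k^n}{S},\qquad U_k=\int f(x-kb)\,u(dx).
\label{local}
\end{equation}
Since $U_k^n\geq u(I_k)^n\inf_{I_0}f^n$, this proves \eq{box}. The argument holds for every exponent in $(0,1]$, so it also applies to $\Phi_{2n}$.

For \eq{second}, first let $u$ be supported in $I_0$. By tilt symmetry, $e^{\theta y}u_t(dy)$ has the law of a translate of $e^{\theta^2t/2}(e^{\theta x}u)_t$. Take $\theta=\pm n$ according to the sign of $k$. Then \eq{box} and Lemma 2 at exponent $2n$ give
\[
\E\,u_t(I_k)^{2n}\leq Ce^{-2|k|}\,\E\Phi_{2n}(e^{\theta y}u_t)\leq Ce^{-2|k|}e^{(\gamma_{2n}+n^3)t}u(I_0)^{2n}.
\]
Here $\gamma_{2n}=2\gamma+n^3/4$ and $n^3t\leq1$. Split a general $u$ into boxes. Subadditivity, Minkowski's inequality and \eq{box} then give \eq{second}.

For \eq{width} we may assume compact support, by Fatou's lemma. Replace $f$ by $e^{\alpha B-\alpha^2n|x|/2}$, which again satisfies \eq{shift}, and differentiate $\Phi$ at $\alpha=1$ in two ways. Integration by parts in the definition gives
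\[
\partial_\alpha\Phi=n\,\E\big[U^n\lan B(x)-n|x|\ran\big]=\tfrac12n(1-n)\,\E\big[U^n\lan|x-x'|\ran\big].
\]
Next put $m_j=\sup_{I_j}f^n$ and $N_j=\sup_{I_j}(n|B|+n^2|x|)$. Differentiate \eq{local}, and bound $U_k^{n-1}$ on each box by using only that box's contribution to $U_k$. This gives
\[
|\partial_\alpha\Phi|\leq\|u\|\;\E\sum_j\frac{m_j}{S}\Big(N_j+\sum_i\pi_iN_i\Big).
\]
The ratios $m_j/f(jb)^n$ have moments bounded uniformly in $j$, and the moments of $N_j$ grow polynomially in $|j|$. Also $\E\pi_j^r\leq\E f(jb)^{n/2}=e^{-|j|/8}$ for $r\geq1/2$. By H\"older's inequality the last expectation is a finite absolute constant. Comparing the two derivatives proves \eq{width}. $\square$

\head{Spreading of the bound state}
Fix $u$ and $L$, and let $M_u=e^{-\gamma L}\Phi(u_L)/\Phi(u)$, which has mean one. Its Wiener chaos expansion gives
\begin{equation}
c_u(\rho):=\E[M_u(\xi_A)M_u(\xi_B)]-1=\sum_{k\geq1}a_k\rho^k,\qquad a_k\geq0 .
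\label{chaos}
\end{equation}

\stat{Lemma 4} {\em If $L=J/n^3$ with $J\geq1$, then $a_1\leq Cn\,[\sqrt J+\ln(1/n)]$, uniformly in $u$.}

\pf Consider the polymer with initial weight $u$ and final weight $f$, whose partition function is $U=\int f\,du_L$. Let $\widehat\E$ be the average over $\xi$ and $B$ weighted by $U^n$, and let $p_t$ be the density of $X_t$ under $\widehat\E\lan\cdots\ran$. The first chaos of $M_u$ has kernel $np_t(x)$. Hence
\[
a_1=n^2\!\int_0^L\!\!\int p_t(x)^2\,dx\,dt\leq n^2\!\int_0^L\sup_xp_t(x)\,dt .
\]

Apply the tilt $\phi_{t'}=a\min(t'/t,1)$. The resulting translation of $f$ is removed by \eq{shift}. With $D=X_t-X_0$ and $S_a=aD/t+a^2/2t$, we obtain for bounded Lipschitz $\chi$
\[
\widehat\E\lan\chi(X_t)\ran=\widehat\E\big[\lan e^{-S_a}\ran^{n-1}\lan\chi(X_t+a)e^{-S_a}\ran\big].
\]
Take the first derivative at $a=0$, and also the second derivative for $\chi=1$:
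\begin{align}
t\,\widehat\E\lan\chi'(X_t)\ran&=\widehat\E\big[\lan\chi(X_t)(D-\lan D\ran)\ran+n\lan\chi(X_t)\ran\lan D\ran\big],\label{ward1}\\
t&=\widehat\E\big[\lan(D-\lan D\ran)^2\ran+n\lan D\ran^2\big].\label{ward2}
\end{align}
The differentiation is justified by convexity in $a$, since $\widehat\E\lan e^{-aD/t}\ran^n$ is finite for all $a$.

Equation \eq{ward2} gives $n\widehat\E|\lan D\ran|\leq\sqrt{nt}$ and $\widehat\E\lan|D-\lan D\ran|\ran\leq\sqrt t$. The latter quantity is also at most $C/n$. To see this, apply Lemma 2 between times $t'$ and $L$ to the measure $(1+\lambda{\bf 1}_{x>y})u_{t'}$, and differentiate once and twice at $\lambda=0$. This shows that the expectation of $U^n\lan{\bf 1}_{X_{t'}>y}\ran\lan{\bf 1}_{X_{t'}\leq y}\ran$ is $e^{\gamma(L-t')}$ times its value with the final weight $f$ placed at time $t'$. Integrating over $y$ and using \eq{width} gives $\widehat\E\lan|X_{t'}-X'_{t'}|\ran\leq C/n$. Use this at $t'=0$ and at $t'=t$.

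Now let $\chi$ in \eq{ward1} rise linearly from $0$ to $1$ across a short interval. We find
\[
\sup_xp_t(x)\leq\sqrt{n/t}+\min\big(t^{-1/2},\,C/nt\big).
\]
Integration over $t$, split at $t=n^{-2}$, proves the lemma. $\square$

\head{Weakness of the residual binding}
We now pass from a small first chaos to a small correlation, in the spirit of the Benjamini--Kalai--Schramm theorem \cite{BKS}. Define
\[
{\cal C}(\rho,L)=\sup_{u,u'}\E[M_u(\xi_A)M_{u'}(\xi_B)]=1+\sup_uc_u(\rho).
\]
The equality is the Cauchy--Schwarz inequality for the chaos expansion. The function ${\cal C}$ increases with $\rho$, and by the Markov property it is submultiplicative in $L$. By \eq{second}, ${\cal C}(1,L)\leq C_0$ for $L\leq n^{-3}$.

For every $L_0>0$ we have
\begin{equation}
\Gamma_+\leq L_0^{-1}\ln{\cal C}(\rho,L_0).
\label{rate}
\end{equation}
Indeed, take $u=\delta_0$. Then $Z^n\leq\|u_L\|\leq C\Phi(u_L)$, so the numerator of ${\cal R}$ is at most $Ce^{2\gamma L}{\cal C}(\rho,L)$. For the denominator, Lemma 2 and \eq{box} give $e^{\gamma L}\leq C\sum_k\E u_L(I_k)^n$. Each of the $O(L)$ boxes meeting $[-2L,2L]$ contributes at most $\E Z^n$. By Jensen's inequality and the heat kernel, the others contribute $O(e^{-nL})=o(e^{\gamma L})$ in total. Thus $\E Z^n\geq e^{\gamma L-o(L)}$, and \eq{rate} follows.

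The key step is to use negative correlations. The functional $M_u$ is a limit of increasing convex functions of the noise. Conditioning on finitely many cell averages of $\xi$ preserves both properties and approximates $M_u$ in $L^2$. For an increasing convex $F$ of finitely many standard Gaussians, the first two derivatives in $\rho$ of $\E F(\xi_A)F(\xi_B)$ are
\[
\E[\nabla F(\xi_A)\cdot\nabla F(\xi_B)]\geq0,\qquad \E\,{\rm tr}[\nabla^2F(\xi_A)\nabla^2F(\xi_B)]\geq0 .
\]
So $c_u$ is increasing and convex on $[-1,1]$. In particular $a_1\rho\leq c_u(\rho)\leq0$ for $-1\leq\rho\leq0$.

Suppose that ${\cal C}(r,J/n^3)\leq C_0$ for some $r\leq1$ and $J\geq1$. The analytic function $c_u(rw)/w$ is then bounded by $C_0$ on the unit disc, and by $ra_1\leq C_0$ on the slit $[-1,0]$. The two-constants theorem \cite{Ran} bounds it at $w=s\in(0,1)$ by the geometric mean of these two bounds, weighted by harmonic measure. The map $w\mapsto\sqrt w$ shows that the circle has weight $\omega(s)=(4/\pi)\arctan\sqrt s$. Therefore
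\begin{equation}
c_u(rs)\leq s\,C_0\,(ra_1/C_0)^{1-\omega(s)} .
\label{two}
\end{equation}

First let $1/6\leq\rho\leq1$. Take $r=J=1$, for which Lemma 4 gives $a_1\leq C\sqrt n$. Then \eq{rate} and \eq{two} give $\Gamma_+\leq Cn^{3+(1-\omega(\rho))/2}$. On this range $\rho\,\omega'(\rho)>1/5$, so
\[
\tfrac12[1-\omega(\rho)]\geq\tfrac1{10}\ln(1/\rho)\geq2(1-\rho^{1/30}).
\]
This proves \eq{upper} on that range.

For smaller $\rho$ we iterate with $s=1/6$, for which $\omega(s)<1/2$. Put $r_k=6^{-k}$ and $J_0=1$. If ${\cal C}(r_k,J_k/n^3)\leq C_0$, then \eq{two} and Lemma 4 give
\[
{\cal C}(r_{k+1},J_k/n^3)\leq1+\delta_k,\qquad \delta_k=C\Big(r_kn\big[\sqrt{J_k}+\ln(1/n)\big]\Big)^{1/2}.
\]
Define $J_{k+1}=J_k\max(1,\lfloor1/\delta_k\rfloor)$, which is at least $J_k/2\delta_k$. By submultiplicativity, monotonicity in $\rho$ and $C_0\geq e$, we again have ${\cal C}(r_{k+1},J_{k+1}/n^3)\leq C_0$.

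The first step gives $J_1\geq cn^{-1/4}$, so $\ln(1/n)\leq C\sqrt{J_k}$ for all $k\geq1$. The numbers $y_k=r_kn\sqrt{J_k}$ therefore satisfy
\[
y_1\geq cn^{7/8},\qquad y_{k+1}\geq c\,y_k^{3/4}.
\]
The accumulated constant stays bounded below because $\sum_j(3/4)^j$ converges. Hence $y_k\geq c\,n^{(7/8)^k}$ for all $k\geq1$.

For $r_{k+1}<\rho\leq r_k$ with $k\geq1$, \eq{rate} now gives
\[
\Gamma_+\leq\frac{Cn^3}{J_k}=\frac{Cr_k^2n^5}{y_k^2}\leq C\rho^2n^{5-2(7/8)^k}.
\]
Since $(7/8)^k\leq6^{-k/15}\leq\rho^{1/30}$, this is \eq{upper} at unit temperature.

For general temperatures, the Cauchy--Schwarz inequality for the chaos expansion bounds ${\cal R}$ by the geometric mean of its values at $(T_A,T_A)$ and at $(T_B,T_B)$. The rescaling $x=T^3x'$, $t=T^5t'$ maps temperature $T$ to unit temperature and multiplies $\Gamma_+$ by $T^{-5}$. This completes the proof of Theorem 2. $\square$

\medskip
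In summary, the level crossing proposed in \cite{SY} for changes of temperature and of disorder does not exist. The two copies stay bound at every $n\in(0,1]$, and their replicated partition function exceeds the factorized one by a factor exponential in $L$. When $\rho<1$ the binding falls below the scale $n^3$ by a power of $n$, and for small $\rho$ its order is exactly $\rho^2n^5$. This is compatible with chaos in typical samples, which corresponds to $n\to0$ at fixed $nL^{1/3}$. In that limit the binding in \eq{lower} is invisible, since it acts on lengths of order $n^{-5}$.

Several questions remain open. We expect the power $n^5$ for every nonzero perturbation of types i) and ii), but the matching upper bound is proved only for small $\rho$, and the exponent $1/30$ is not optimized. For a pure temperature change \eq{upper} gives only $O(n^3)$. Our bounds do not determine the overlap length, and we have not treated the repulsive coupling or the tilt field of \cite{SY}. Lemma 1 holds for any Gaussian disorder, so it also applies to elastic manifolds and spin glasses.

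\end{document}
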